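\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\title[Finite energy blowup for the Hou-Lei model]{Finite energy blowup for the Hou-Lei model of Euler and Navier-Stokes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hou-Lei model is obtained from the axisymmetric Navier-Stokes equations by removing the advection. It keeps their Biot-Savart law, their scaling and an energy identity. We prove that in every sufficiently large space dimension the viscous model blows up in finite time from smooth data of finite energy. The viscosity is an arbitrary constant, and there is no force and no boundary. The singularity forms on the symmetry axis and is asymptotically self-similar, with two length scales that are both larger than the viscous scale. We construct the profile by perturbing from infinite dimension, and we prove its stability up to finitely many directions by means of Hardy's inequality. For the inviscid model we prove blowup in the whole space in every dimension $n\geq3$, for an explicit class of smooth data whose swirl is supported in a cone. The viscous model in dimension three remains open.
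\end{abstract}

\maketitle

\section{Introduction}

It is not known whether the unforced 3D Navier-Stokes equations can form a singularity from smooth data of finite energy, even for axisymmetric flows. For the Euler equations, blowup was proved by Elgindi \cite{E} for $C^{1,\alpha}$ velocity and by Chen and Hou \cite{CH} for smooth data with boundary. Very recently, blowup of the Navier-Stokes equations with a smooth force was announced in \cite{O}, see also \cite{LR}, and smooth axisymmetric Euler flows that blow up away from the axis were constructed in \cite{Ax}. These works do not decide whether swirl and vortex stretching can overcome viscosity on the axis with no force; see the discussion in \cite{CIV}.

A long line of research approaches this question by separating vortex stretching from advection. It starts with the 1D models of \cite{CLM,DG,OSW}. Hou and Li \cite{HLi} found an exact 1D reduction of the axisymmetric equations along the axis and showed that advection makes it globally regular. Hou and Wang \cite{HW} multiplied the advection in this reduction by a parameter $a$ and proved blowup, with or without viscosity, for $a$ slightly below $1$. Hou, Qin and Wang \cite{HQW} then constructed inviscid self-similar profiles for a wide range of $a$. These solutions correspond to velocities that grow linearly in $r$, so their energy is infinite.

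The finite energy version of the problem goes back to Hou and Lei \cite{HL}. They removed the advection from the axisymmetric equations and changed nothing else. Their model has an energy identity, regularity criteria of Beale-Kato-Majda and Prodi-Serrin type, and a partial regularity theory \cite{HL,HL2}. They presented numerical evidence that it blows up. The rigorous blowup results use a boundary: see Hou, Shi and Wang \cite{HSW} and Hou, Lei, Luo, Wang and Zou \cite{HLLWZ} for the inviscid model with boundary conditions of Robin type, and Hou and Lei \cite{HL3} for the inviscid model in a slab. In the other direction, Hou, Liu and Wang \cite{HLW} proved global regularity of the viscous equations when the advection is strengthened. To our knowledge, blowup was not known for the inviscid model in the whole space, nor for the fully viscous model in any dimension. Viscous blowup with an energy identity is known for equations whose nonlinearity was designed for that purpose, such as the averaged equation of Tao \cite{T} and the model of Jin and Zhou \cite{JZ} in dimensions $n\ge5$. See \cite{P,S} for other recent models.

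In this paper we prove finite energy blowup for the viscous Hou-Lei model in all large dimensions, and for the inviscid Hou-Lei model in the whole space in all dimensions $n\ge3$.

\subsection{Problem setting}
Let $u^\theta,\omega^\theta,\psi^\theta$ be the angular velocity, vorticity and stream function, and put $(u,\omega,\psi)=(u^\theta,\omega^\theta,\psi^\theta)/r$. The axisymmetric Navier-Stokes equations in dimension $n$ are
\begin{equation}\label{NS}
\begin{aligned}
u_t+u^ru_r+u^zu_z&=2u\psi_z+\nu\Delta u\,,\\
\omega_t+u^r\omega_r+u^z\omega_z+(n-3)\psi_z\omega&=(u^2)_z+\nu\Delta\omega\,,\\
-\Delta\psi&=\omega\,,\qquad \Delta=\partial_r^2+\tfrac nr\partial_r+\partial_z^2\,,
\end{aligned}
\end{equation}
with $u^r=-r\psi_z$ and $u^z=(n-1)\psi+r\psi_r$. For $n=3$ this is the formulation of \cite{HLi}. Hou \cite{H} derived \eqref{NS} from the Navier-Stokes equations in $\R^n$ for odd $n$ and proposed it for general $n$. The nonlinear terms on the left come from advection by $(u^r,u^z)$. Removing them gives the Hou-Lei model
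\begin{equation}\label{HL}
u_t=2u\psi_z+\nu\Delta u\,,\qquad \omega_t=(u^2)_z+\nu\Delta\omega\,,\qquad-\Delta\psi=\omega\,.
\end{equation}

Put $N=n+1$. We regard the unknowns as functions of $(x,z)\in\R^N\times\R$ that depend on $x$ only through $r=|x|$, and we call such functions axisymmetric. Then $\Delta$ is the Laplacian of $\R^{N+1}$. In terms of $h=(-\Delta)^{1/2}\psi$ and the Riesz transform $R=\partial_z(-\Delta)^{-1/2}$, the model reads
\begin{equation}\label{uh}
u_t=2uRh+\nu\Delta u\,,\qquad h_t=R(u^2)+\nu\Delta h\,,\qquad \psi_z=Rh\,.
\end{equation}
Since $R$ is skew-adjoint, we have the energy identity
$$\frac{d}{dt}\int(u^2+2|\nabla\psi|^2)=-2\nu\int(|\nabla u|^2+2\omega^2)\,.$$
The integral on the left is comparable to the kinetic energy in $\R^n$.

By \emph{smooth data of finite energy} we mean axisymmetric data with $u_0,\nabla\psi_0\in H^\infty=\bigcap_mH^m(\R^{N+1})$. By Picard iteration in \eqref{uh}, such data have a unique maximal solution in this class, which depends continuously on the data. By the usual product estimate in $H^m$, the solution continues as long as $\int(\|u\|_\infty+\|\psi_z\|_\infty)\,dt$ is finite.

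\subsection{Main results}
Our main result concerns the viscous model. It is proved in Sections \ref{s2}--\ref{s4}.

\begin{theorem}\label{t1}
There is $n_0$ such that for every integer $n\geq n_0$ there are exponents $\frac25<\sigma<\gamma<\frac12$ and smooth bounded profiles $\bar U,\bar V$, with $\bar U(y,\zeta)>0$ for $\zeta>0$ and $\bar V(0)=\frac{1+\gamma}2$, for which the following holds. For every $\nu\geq0$ there are smooth data of finite energy, with $u_0$ compactly supported, such that the solution of \eqref{HL} blows up at a finite time $T$. More precisely, for some $\theta>0$ and uniformly in space,
\begin{align*}
u(x,z,t)&=\frac1{(T-t)^{1+\gamma-\sigma}}\Big[\bar U\Big(\frac{x}{(T-t)^\gamma},\frac z{(T-t)^\sigma}\Big)+O\big((T-t)^\theta\big)\Big]\,,\\
\psi_z(x,z,t)&=\frac1{T-t}\Big[\bar V\Big(\frac{x}{(T-t)^\gamma},\frac z{(T-t)^\sigma}\Big)+O\big((T-t)^\theta\big)\Big]\,.
\end{align*}
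\end{theorem}

\begin{remark}
The velocity itself is unbounded. Indeed $\|u^\theta\|_\infty\geq c(T-t)^{-(1-\sigma)}$, which is faster than the Leray rate $(T-t)^{-1/2}$. As $n\to\infty$ we have $\gamma\to\frac12$ and $\sigma\to\mu/24\approx0.48$, where $\mu$ is the real root of $\mu(\mu+1)(\mu+2)=1950$. The proof also allows different viscosities in the two equations.
\end{remark}

\begin{remark}
We have not computed $n_0$, and we do not prove viscous blowup for $n=3$. Large dimension is used both to construct the profile and to prove its stability. We make no claim about the full equations \eqref{NS}.
\end{remark}

Our second result concerns the inviscid model and includes the original case $n=3$. It is proved in Section \ref{s5}. We write $X=(x,z)$.

\begin{theorem}\label{t2}
Let $n\geq3$ and $\nu=0$. Consider smooth data of finite energy such that
\begin{enumerate}
\item $u_0$ vanishes outside a cone $\mathcal C=\{r\leq\kappa|z|\}$ with $\kappa<\sqrt{n+1}$;
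\item for some nonempty open cone $\mathcal C'$ with vertex $0$, the function $|X|^{\alpha-N-1}\log|u_0|$ is integrable on $\mathcal C'\cap\{|X|<1\}$ for every $\alpha>0$;
\item $\partial_z\psi_0(0)\geq0$.
\end{enumerate}
Then the solution of \eqref{HL} has a finite lifespan $T$, and $\int_0^T\|\psi_z\|_\infty\,dt=\infty$.
\end{theorem}

\begin{remark}
Let $\chi$ be a smooth cutoff that equals $1$ near $0$, is positive on $[0,1)$ and vanishes on $[1,\infty)$. The theorem applies to $\psi_0=0$ and any nonzero multiple of the $C_c^\infty$ function $u_0=e^{-(\log z)^2}\chi(r/z)\chi(z)\mathbf 1_{z>0}$. In contrast to Theorem \ref{t1}, it does not locate the singularity.
\end{remark}

We now describe the proof of Theorem \ref{t1}. The model has exact solutions of infinite energy in which $u$ and $\psi$ are linear in $z$. They are the counterpart of the Hou-Li solutions, with the roles of $r$ and $z$ exchanged. We show that they can collapse onto the axis at a radial scale $(T-t)^\gamma$. To reach finite energy, we switch the collapse off at a longer axial scale $(T-t)^\sigma$, by following a mode of relative size $z^{24}$ into the nonlinear regime. In the limit $n=\infty$ the profile equation reduces to an ODE and $\gamma=\frac12$, which is exactly the viscous exponent. The decisive step is a comparison argument showing that $\gamma<\frac12$ for finite $n$. Viscosity is then a perturbation.

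The main difficulty in the stability analysis is that $u$ is much larger than $(T-t)^{-1}$, so the linearized equation carries fast waves in the $z$ direction. Hardy's inequality shows that their rescaled speed varies at a rate $O(n^{-1/2})$. For large $n$ this is weaker than the outgoing transport produced by the rescaling, and only finitely many unstable directions remain.

Several ideas come from earlier work. Anisotropic blowup built on a lower-dimensional self-similar solution appears in Merle, Rapha\"el and Szeftel \cite{MRS}, and profiles generated by a high power of $z$ are known for the semilinear heat equation \cite{BK}. Rescaling $r$ and $z$ separately is used in the computations of \cite{H}. We treat viscosity as a perturbation of a smooth inviscid profile, and combine semigroup bounds, high-order energy estimates and Brouwer's theorem, following the work on compressible implosion \cite{MRRS,BCG}. Testing $\log u^2$ against a weight is the method of \cite{HSW,HL3}; see \cite{HLSWY} for a related 1D system. The new point in Theorem \ref{t2} is a singular weight that takes the place of the boundary.

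\subsection{Organization of the paper and notations}
Section \ref{s2} sets up the dynamic rescaling, states the existence of the profile and proves the linear estimates. Section \ref{s3} contains the nonlinear estimates and deduces Theorem \ref{t1}. Section \ref{s4} constructs the profile, and Section \ref{s5} proves Theorem \ref{t2}. The Appendix contains the estimates of the nonlocal terms.

We write $(\cdot,\cdot)$ for the $L^2$ inner product and $\|\cdot\|_{L^q}$ for Lebesgue norms on $\R^{N+1}$, abbreviated to $\|\cdot\|_2$ and $\|\cdot\|_\infty$ when $q=2,\infty$. The symbol $\nabla^jf$ denotes the full tensor of $j$-th derivatives, and $\la\rho\ra=1+|\rho|$. The constants in $A\lesssim B$ and $A\approx B$ may depend on $N$, on $\nu$ and on the number of derivatives, except in Section \ref{s4}, where they do not depend on $N$.

\section{Dynamic rescaling formulation and linear estimates}\label{s2}

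\subsection{Dynamic rescaling formulation}
Let $\sigma<\gamma<\frac12$ and $c_u=1+\gamma-\sigma$. Set
$$T-t=e^{-\tau}\,,\quad y=e^{\gamma\tau}x\,,\quad\zeta=e^{\sigma\tau}z\,,\quad (u,h)=e^{c_u\tau}F(y,\zeta,\tau)\,.$$
For $0\le\ep\leq1$ define
$$D=\gamma y\cdot\nabla_y+\sigma\zeta\partial_\zeta\,,\quad\Delta_\ep=\Delta_y+\ep^2\partial_\zeta^2\,,\quad G_\ep=(-\Delta_\ep)^{-1/2}\,,\quad R_\ep=G_\ep\partial_\zeta\,.$$
Let $B_\ep$ be the symmetric bilinear map with $B_\ep(F,F)=(2UR_\ep H,\,R_\ep(U^2))$ for $F=(U,H)$. Then \eqref{uh} becomes
\begin{equation}\label{drf}
F_\tau+(D+c_u)F=B_\ep(F,F)+\nu e^{-(1-2\gamma)\tau}\Delta_\ep F\,,\qquad\ep=e^{-(\gamma-\sigma)\tau}\,.
\end{equation}
Both $\ep$ and the rescaled viscosity decay exponentially. Our approximate steady state is an exact steady state of the limiting equation. It is constructed in Section \ref{s4}.

\begin{proposition}\label{profile}
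For every large $N$ there are $\frac25<\sigma<\gamma<\frac12$ and smooth bounded axisymmetric functions $\bar U,\bar V$, with $\bar U>0$ for $\zeta>0$ and $\bar V(0)=\frac{1+\gamma}2$, such that
\begin{equation}\label{steady}
(D+c_u)\bar U=2\bar U\bar V\,,\qquad(D+1)\bar V=\partial_\zeta^2(-\Delta_y)^{-1}(\bar U^2)\,.
\end{equation}
Moreover, for all $j\geq0$ and with an absolute constant $C$,
\begin{equation}\label{decay}
|\nabla^j\bar U|\leq C(j,N)\big(1+|y|^{1/\gamma}+|\zeta|^{1/\sigma}\big)^{-c_u}\,,\qquad\big\||y|\nabla\bar U\big\|_\infty\leq C\sqrt N\,.
\end{equation}
\end{proposition}

In this section and the next we fix $N\geq15$ so large that Proposition \ref{profile} applies and
\begin{equation}\label{slow}
\frac2{N-2}\big\||y|\nabla\bar U\big\|_\infty\leq\frac1{10}\,.
\end{equation}

\subsection{Choice of the norms}
Let $p=2N/3$, $K_*=2N+10$ and $Q=N\gamma+\sigma\leq(N+1)/2$. For $K\geq K_*$ let $X^K$ be the space of axisymmetric functions, or pairs of them, with finite norm
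$$\|f\|_K=\|f\|_*+\|\nabla^Kf\|_2\,,\qquad\|f\|_*=\|f\|_{L^p}+\|\nabla^Nf\|_2\,.$$
Put $\alpha_j=\frac1p+(\frac12-\frac1p)\frac{\min(j,N)}N$. By concavity, $\alpha_i+\alpha_j\geq\alpha_{i+j}+\frac1p$. The Gagliardo-Nirenberg inequalities give
\begin{equation}\label{GN}
\|\nabla^jf\|_{L^q}\lesssim\|f\|_K\quad\text{if }j\leq\tfrac K2+3,\ 0\leq\tfrac1q\leq\alpha_j\,,\quad\text{or if }N\leq j\leq K,\ q=2\,.
\end{equation}
The space $X^K$ is a reflexive Banach algebra containing $H^\infty$. By \eqref{GN}, cutoff and mollification show that $C_c^\infty$ is dense in it.

The operator $-(D+c_u)$ generates the group $S(\tau)f=e^{-c_u\tau}f(e^{-\gamma\tau}y,e^{-\sigma\tau}\zeta)$. Since $Q\alpha_j\leq\frac45+\frac{4}{15}j$, we have for $\tau\geq0$ and $\frac1q\leq\alpha_j$
\begin{equation}\label{dil}
\|\nabla^jS(\tau)f\|_{L^q}\leq e^{-(c_u+j\sigma-Q/q)\tau}\|\nabla^jf\|_{L^q}\leq e^{-\tau/5}\|\nabla^jf\|_{L^q}\,.
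\end{equation}
We understand an equation $f_\tau+(D+c_u)f=g$, with $g$ continuous in $X^K$, to mean that $S(-\tau)f$ has derivative $S(-\tau)g$. It implies
\begin{equation}\label{en}
\frac12\frac d{d\tau}\|\nabla^Kf\|_2^2\leq-\Big(K\sigma-\frac Q2\Big)\|\nabla^Kf\|_2^2+(\nabla^Kg,\nabla^Kf)\,.
\end{equation}

The operator $R_0$ is unbounded, so we need estimates that are uniform in $\ep$. The following ones are proved in the Appendix.

\begin{lemma}\label{riesz}
Let $(G,\ell)$ be either $(G_\ep,1)$ or $(\ep^{-1/4}(G_\ep-G_0),\frac54)$. The following estimates hold uniformly in $\ep$.
\begin{enumerate}
\item Each of $\|fG_\ep g\|_2$ and $\|G_\ep(fg)\|_2$ is at most $\frac2{N-2}\||y|f\|_\infty\|g\|_2$, and each is $\lesssim\|f\|_{W^{1,N}}\|g\|_2$.
\item If $1<q<m<\infty$ and $\frac1m=\frac1q-\frac\ell N$, then $\|Gg\|_{L^m}\lesssim\|g\|_{W^{2,q}}$. Also $\|Gg\|_\infty\lesssim\|g\|_{W^{2,p}}+\|g\|_{W^{2,\infty}}$.
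\item For $K\geq K_*$ and $j\leq K/2$ we have $\|\nabla^jG\partial_\zeta g\|_\infty\lesssim\|g\|_K$, and
$$\|fG\partial_\zeta g\|_K+\|G\partial_\zeta(fg)\|_K\lesssim\|f\|_{K+3}\|g\|_{K+3}\,.$$
\end{enumerate}
\end{lemma}

Define $\bar H=\int_0^\infty S(\tau)R_0(\bar U^2)\,d\tau$ and $\bar F=(\bar U,\bar H)$.

\begin{lemma}\label{Fbar}
We have $R_0\bar H=\bar V$, $(D+c_u)\bar F=B_0(\bar F,\bar F)$, and $\bar F\in X^K$ for every $K\ge K_*$.
\end{lemma}

\begin{proof}
For $m\geq\frac1p$, say that $f$ has property $P(m)$ if $\nabla^jf\in L^q$ for all $j\geq0$ and $0\leq\frac1q\leq\min(\alpha_j,m)$. The sequence $\min(\alpha_j,m)$ is concave and starts at $\frac1p$, and $\frac1p-\frac1N=\frac1{2N}$. Hence, if $f$ and $g$ have $P(m)$, then H\"older's inequality and Lemma \ref{riesz}(2) show that $fR_0g$ and $R_0(fg)$ have $P(m+\frac1{2N})$. By \eqref{dil}, the operator $\int_0^\infty S(\tau)\,d\tau$ preserves each property.

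By \eqref{decay} and $pc_u>Q$, the function $\bar U$ has $P(\frac1p)$, and therefore so does $\bar H$. Since $R_0(D+c_u)=(D+1)R_0$, both $R_0\bar H$ and $\bar V$ are bounded solutions of the second equation in \eqref{steady}. They coincide, as one sees by integrating along the backward flow of $D$. In the same way $\bar F=\int_0^\infty S(\tau)B_0(\bar F,\bar F)\,d\tau$. Finitely many iterations now show that $\bar F$ has $P(\frac12)$.
\end{proof}

\subsection{Damping for the highest derivatives}
The linearized operator is $L_\ep f=-(D+c_u)f+2B_\ep(\bar F,f)$.

\begin{proposition}\label{top}
There is $C_0$ such that for all $K\geq K_*+4$, $0\leq\ep\leq1$ and $f\in X^{K+3}$,
\begin{equation}\label{topest}
\big(2\nabla^KB_\ep(\bar F,f),\nabla^Kf\big)\leq\Big(\frac K5+C_0\Big)\|\nabla^Kf\|_2^2+\|\mathcal C_\ep f\|_2\|\nabla^Kf\|_2\,.
\end{equation}
Here $\mathcal C_\ep$ is a linear operator depending on $K$, and $\|\mathcal C_\ep f\|_2\lesssim\|f\|_{K-1}$ uniformly in $\ep$. If $f_m\rightharpoonup0$ in $X^K$, then $\|\mathcal C_0f_m\|_2+\|B_0(\bar F,f_m)\|_*\to0$.
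\end{proposition}

\begin{proof}
Write $f=(U,H)$, so that $2B_\ep(\bar F,f)=2(\bar UR_\ep H+UR_\ep\bar H,\,R_\ep(\bar UU))$. We expand $\nabla^K$ by the Leibniz rule. The two terms that would lose a derivative cancel, because $R_\ep$ is skew:
\begin{equation}\label{cancel}
(\bar UR_\ep\nabla^KH,\nabla^KU)+(R_\ep(\bar U\nabla^KU),\nabla^KH)=0\,.
\end{equation}
The term $2(R_\ep\bar H)\nabla^KU$ accounts for $C_0=2\sup_\ep\|R_\ep\bar H\|_\infty$, which is independent of $K$. The only other terms with $K$ derivatives on $f$ contribute
$$2K\big(\nabla\bar U\otimes G_\ep\partial_\zeta\nabla^{K-1}H,\nabla^KU\big)+2K\big(G_\ep(\nabla\bar U\otimes\partial_\zeta\nabla^{K-1}U),\nabla^KH\big)\,.$$
By Lemma \ref{riesz}(1) and \eqref{slow}, this is at most $\frac{2K}5\|\nabla^KU\|_2\|\nabla^KH\|_2\leq\frac K5\|\nabla^Kf\|_2^2$.

Let $\mathcal C_\ep f$ collect the remaining terms. They have the form
$$\nabla^i\bar U\,G_\ep\nabla^jH\,,\qquad\nabla^jU\,G_\ep\nabla^i\bar H\,,\qquad G_\ep(\nabla^i\bar U\,\nabla^jU)\,,$$
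with $i+j=K+1$ and $j\leq K-1$. If $j\geq N$ we place $\nabla^jf$ in $L^2$. Otherwise $i\geq N$, and we place $\nabla^i\bar F$ in $L^2$. In both cases \eqref{GN}, together with Lemma \ref{riesz}(1) or the $L^\infty$ bound in Lemma \ref{riesz}(2), gives $\|\mathcal C_\ep f\|_2\lesssim\|\bar F\|_{3K}\|f\|_{K-1}$.

For the last statement, this bound and Lemma \ref{riesz}(3) allow us to replace $\bar F$ by an element of $C_c^\infty$. Then $G_0\bar H\in H^\infty$, and we may replace it by an element of $C_c^\infty$ as well. Now $f_m\to0$ in $H^{K-1}_{\rm loc}$ by Rellich's theorem. For $j\leq K-1$, the sequence $G_0\nabla^jH_m$ is weakly null and bounded in $H^1_{\rm loc}$ by Lemma \ref{riesz}, so it tends to $0$ in $L^2_{\rm loc}$. Thus all the products above have fixed compact support and tend to $0$ in $L^2$. Those occurring in $B_0(\bar F,f_m)$ tend to $0$ in $H^{K-2}$, and $\bar UU_m\to0$ in $H^{K-1}$. The outer operators $G_0$ and $R_0$ are handled by Lemma \ref{riesz}(1) and (3), with a cutoff function as the other factor.
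\end{proof}

\subsection{Linear stability up to finitely many directions}
Since $\sigma>\frac25$, we can fix $K_1\geq K_*+4$ such that
\begin{equation}\label{K1}
K\sigma-\frac Q2-\frac K5-C_0\geq1\qquad\text{for }K\geq K_1\,.
\end{equation}
Put $\theta_0=\min\{\frac15,\frac{\gamma-\sigma}4,1-2\gamma\}>0$.

\begin{proposition}\label{semi}
The equation $f_\tau=L_0f$ defines a strongly continuous semigroup $e^{\tau L_0}$ on $X^{K_1}$. Duhamel's formula holds for solutions of $f_\tau=L_0f+g$ with $f$ continuous in $X^{K_1+3}$ and $g$ continuous in $X^{K_1}$. Moreover, there are $\theta\in(0,\theta_0)$, $\theta'>0$ and a projection $\Pi$ of finite rank commuting with the semigroup, such that
$$\|e^{\tau L_0}(1-\Pi)f\|_{K_1}\lesssim e^{-(\theta+\theta')\tau}\|f\|_{K_1}\,.$$
On the range of $\Pi$ there is an inner product with $L_0v\cdot v\geq(-\theta+\theta')|v|^2$.
\end{proposition}

\begin{proof}
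Let $K\geq K_1$. For $\ep>0$, $R_\ep$ is a Calder\'on-Zygmund operator. So $L_\ep$ is a bounded perturbation of the generator of $S$ on $X^K$ and generates a semigroup. By \eqref{dil}, \eqref{en}, \eqref{topest} and \eqref{K1},
\begin{equation}\label{LY}
\|e^{\tau L_\ep}f\|_K\leq e^{-\tau/5}\|f\|_K+\int_0^\tau[e^{sL_\ep}f]_\ep\,ds\,,\qquad[f]_\ep=2\|B_\ep(\bar F,f)\|_*+\|\mathcal C_\ep f\|_2\,.
\end{equation}
Since $[f]_\ep\lesssim\|f\|_K$, these semigroups are bounded by $e^{C\tau}$ uniformly in $\ep$. Lemma \ref{riesz}(3) gives $\|(L_\ep-L_0)f\|_K\lesssim\ep^{1/4}\|f\|_{K+3}$. Hence they converge strongly as $\ep\to0$, locally uniformly in $\tau$, first on $X^{K+3}$ and then on $X^K$ by density. The limit is $e^{\tau L_0}$. Duhamel's formula follows by writing $L_0f=L_\ep f+(L_0-L_\ep)f$ and letting $\ep\to0$. For data in $C_c^\infty$ the limit solves $f_\tau=L_0f$ in every $X^K$. Thus \eqref{LY} also holds for $\ep=0$.

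Take $K=K_1$ and $A=e^{L_0}$. If $\|f_m\|_{K_1}=1$ and $f_m\rightharpoonup0$, then \eqref{LY}, Proposition \ref{top} and dominated convergence give $\limsup\|Af_m\|_{K_1}\leq e^{-1/5}$. So for $|\lambda|>e^{-1/5}$ no such sequence satisfies $(\lambda-A)f_m\to0$. As $X^{K_1}$ is reflexive, $\lambda-A$ has closed range and finite-dimensional kernel. By continuity of the index and the analytic Fredholm theorem, the spectrum of $A$ in $\{|\lambda|>e^{-1/5}\}$ consists of isolated eigenvalues of finite multiplicity.

Choose $\theta\in(0,\theta_0)$ such that there is no spectrum on $\{|\lambda|=e^{-\theta}\}$, and let $\Pi$ be the spectral projection for $\{|\lambda|>e^{-\theta}\}$. The decay estimate follows from the spectral radius formula. On the range of $\Pi$, the generator is a matrix whose eigenvalues have real part greater than $-\theta$. This gives the inner product.
\end{proof}

\section{Nonlinear estimates and convergence to the profile}\label{s3}

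\subsection{Equations for the perturbation}
Fix $K=K_1+3$. Let $F=\bar F+f$ be an $H^\infty$ solution of \eqref{drf} for $\tau\geq\tau_0\geq0$, with $\|f\|_K\leq1$. We estimate $f$ at two levels of regularity.

At the lower level we treat everything except $L_0$ as a source. By Lemmas \ref{riesz}(3) and \ref{Fbar},
\begin{equation}\label{low}
\begin{gathered}
f_\tau=L_0f+g\,,\qquad g=B_0(f,f)+(B_\ep-B_0)(F,F)+\nu e^{-(1-2\gamma)\tau}\Delta_\ep F\,,\\
\|g\|_{K_1}\lesssim\|f\|_K^2+e^{-\theta_0\tau}\,.
\end{gathered}
\end{equation}
This loses three derivatives. To recover them we write
$$f_\tau=L_\ep f+B_\ep(f,f)+\nu e^{-(1-2\gamma)\tau}\Delta_\ep f+\mathcal E\,,$$
where $\mathcal E=(B_\ep-B_0)(\bar F,\bar F)+\nu e^{-(1-2\gamma)\tau}\Delta_\ep\bar F$ satisfies $\|\mathcal E\|_K\lesssim e^{-\theta_0\tau}$. The viscous term has a good sign in \eqref{en}, because the norm has no weight.

We claim that $|(\nabla^KB_\ep(f,f),\nabla^Kf)|\lesssim\|f\|_K^3$. With $f=(U,H)$, the highest-order terms cancel as in \eqref{cancel}, with $U$ in place of $\bar U$. The others are $\nabla^iU\,G_\ep\partial_\zeta\nabla^{j-1}H$ and $G_\ep(\nabla^iU\,\nabla^jU)$, with $i+j=K+1$ and $1\leq i,j\leq K$. For the first kind with $i>K/2$ we use the $L^\infty$ bound of Lemma \ref{riesz}(3). In all other cases we use Lemma \ref{riesz}(1) and \eqref{GN}, with the factor of lower order in $W^{1,N}$. This proves the claim.

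We combine it with \eqref{en}, \eqref{topest} and \eqref{K1}, and interpolate $\|\nabla^{K-1}f\|_2$ between $\|\nabla^{K_1}f\|_2$ and $\|\nabla^Kf\|_2$. The result is
\begin{equation}\label{high}
\frac d{d\tau}\|\nabla^Kf\|_2^2\leq-\|\nabla^Kf\|_2^2+C\big(\|f\|_{K_1}^2+\|f\|_K^3+e^{-2\theta_0\tau}\big)\,.
\end{equation}

\subsection{Choice of the data and finite time blowup}
Since $C_c^\infty$ is dense, there is a linear map $\mathcal J$ from the range of $\Pi$ into $C_c^\infty$ with $\Pi\mathcal Jv=v$. Given a small $b_0>0$, choose $F_0\in C_c^\infty$ with $\|F_0-\bar F\|_K\leq b_0$. For $v$ in the range of $\Pi$ with $|v|\leq b_0$, consider the data
$$F(\tau_0)=F_0+\mathcal J\big(v-\Pi(F_0-\bar F)\big)\in C_c^\infty\,.$$
Then $\Pi f(\tau_0)=v$ and $\|f(\tau_0)\|_K\lesssim b_0$. Put $b(\tau)=b_0e^{-\theta(\tau-\tau_0)}$.

Suppose that $|\Pi f|\leq b$ and $\|f\|_K\leq Mb$ on an interval starting at $\tau_0$. By \eqref{low},
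$$\|g\|_{K_1}\leq\iota\,b(\tau)\,,\qquad\iota=C\big(M^2b_0+b_0^{-1}e^{-\theta_0\tau_0}\big)\,.$$
Assume that $M\ge1$, $\iota\leq1$ and $M^3b_0\leq1$. Duhamel's formula and Proposition \ref{semi} give $\|(1-\Pi)f\|_{K_1}\lesssim b$, and hence $\|f\|_{K_1}\lesssim b$. Since $2\theta<1$, \eqref{high} then gives $\|f\|_K\leq C_1b$, with $C_1\ge1$ independent of $M$. We fix $M=2C_1$, then $b_0$ small, and then $\tau_0$ large, so that $\iota$ is as small as we wish.

By continuity, $\|f\|_K\leq C_1b$ for as long as $|\Pi f|\leq b$. The solution continues during that time, because $\|F\|_K$ controls $\|u\|_\infty+\|\psi_z\|_\infty$ on bounded intervals of $\tau$. At a time when $|\Pi f|=b$, we have
$$\frac12\frac d{d\tau}\frac{|\Pi f|^2}{b^2}\geq\theta'-C\iota>0\,.$$

Suppose that for every $v$ there is a first time $\tau_v$ at which $|\Pi f|=b$. By the last inequality, $\tau_v$ is continuous in $v$. Then $v\mapsto b_0\Pi f(\tau_v)/b(\tau_v)$ is a retraction of a finite-dimensional ball onto its boundary, which is impossible. Hence for some $v$ the solution exists for all $\tau\geq\tau_0$ and $\|f\|_K\leq C_1b(\tau)$. If $\Pi=0$, this holds with $v=0$.

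In the physical variables, this is a smooth solution of finite energy on $[0,T)$ with $T=e^{-\tau_0}$, and $u_0,h_0\in C_c^\infty$. Write $F=(U,H)$. By \eqref{GN} and Lemma \ref{riesz}(3),
$$\|U-\bar U\|_\infty+\|R_\ep H-\bar V\|_\infty\lesssim\|f\|_K+\ep^{1/4}=O(e^{-\theta\tau})\,.$$
Since $u=e^{c_u\tau}U$ and $\psi_z=e^\tau R_\ep H$, this proves Theorem \ref{t1}, given Proposition \ref{profile}.

\section{Construction of the self-similar profile}\label{s4}

In this section we prove Proposition \ref{profile}.

\subsection{Equation for the profile}
Set
$$\delta=\frac2N\,,\quad k=24\,,\quad\beta=2\gamma\,,\quad\lambda=k\sigma\,,\quad\rho=\frac{|y|^2}{2N}\,,\quad\xi=\zeta^k\,,\quad E=\rho\partial_\rho\,,\quad Z=k\xi\partial_\xi\,.$$
Then $D=\beta E+\sigma Z$ and $\Delta_y=(1+\delta E)\partial_\rho$. Thus $(-\Delta_y)^{-1}=\cK_\delta:=IA_\delta$, where
$$If(\rho)=\int_0^\infty f(\rho+s)\,ds\,,\qquad A_\delta f(\rho)=\int_0^\infty e^{-s}f(e^{-\delta s}\rho)\,ds\,.$$
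For $c>0$ we also write $(\beta E+c)^{-1}f(\rho)=\int_0^\infty e^{-cs}f(e^{-\beta s}\rho)\,ds$. We look for
\begin{equation}\label{ansatz}
\bar U=\zeta e^{w/2}\,,\qquad\bar V=\tfrac14(Dw+2+\beta)\,,\qquad w=w(\rho,\xi)\,.
\end{equation}
The first equation in \eqref{steady} then holds automatically, and the second becomes
\begin{equation}\label{P}
\cR[w]:=(D+1)(Dw+2+\beta)-4(Z+1)(Z+2)\cK_\delta e^w=0\,.
\end{equation}
We treat $\delta\geq0$ as a small real parameter.

We work with holomorphic functions on the wedges $\Omega_\kappa=\{\rho\in\mathbb C:|\arg(\rho+\kappa)|<\kappa\}$, for small $\kappa$. All our constructions preserve the class of functions that are real for real arguments. The wedge $\Omega_\kappa$ is convex, contains a neighborhood of $0$, and is invariant under positive translations. For $\rho\in\Omega_\kappa$ and $s>0$,
\begin{equation}\label{dist}
\operatorname{dist}(e^{-s}\rho,\partial\Omega_\kappa)\gtrsim\min(s,1)\,,\qquad\operatorname{dist}(\rho,\partial\Omega_{2\kappa})\gtrsim\la\rho\ra\,.
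\end{equation}
If $|f|\leq\la\rho\ra^{-m}$ on a wedge, with $2\leq m\leq3$ and $\delta\leq\frac14$, then
\begin{equation}\label{Kb}
|A_\delta f|\lesssim\la\rho\ra^{-m}\,,\qquad|\cK_\delta f|\lesssim\la\rho\ra^{1-m}\,,\qquad|(\cK_\delta-I)f|\lesssim\delta\la\rho\ra^{1-m}\,.
\end{equation}
The last bound follows from $(\cK_\delta-I)f=-\delta IEA_\delta f=\delta(\rho A_\delta f+\cK_\delta f)$.

\subsection{The profile in infinite dimension}
Let $\mu\in(11,12)$ be the root of $\mu(\mu+1)(\mu+2)=3(k+1)(k+2)=1950$.

\begin{lemma}\label{inf}
There is a holomorphic function $\varphi(\eta)=\sum_{j\geq1}\varphi_j\eta^j$ on a wedge $\Omega_{\kappa_0}$, with $\varphi_1=-1$, such that
$$w=\log\tfrac34-3\log(1+\rho)+\varphi\big(\xi(1+\rho)^{-\mu}\big)$$
solves \eqref{P} for $(\delta,\beta,\lambda)=(0,1,\mu)$. The function $\chi=\varphi+\frac3\mu\log(1+\eta)$ is bounded, and $|\eta\chi'(\eta)|\lesssim\la\eta\ra^{-1/\mu}$.
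\end{lemma}

\begin{proof}
Put $\Theta=\mu\eta\partial_\eta$ and $b=k/\mu\in(2,\frac{24}{11})$. For $w$ of the stated form,
$$Dw+3=\frac{\Theta\varphi+3}{1+\rho}\,,\qquad(D+1)(Dw+3)=\frac{(\Theta+1)(\Theta\varphi+3)}{(1+\rho)^2}\,.$$
Both terms of \eqref{P} vanish at $\rho=\infty$. After differentiating in $\rho$, we see that \eqref{P} is equivalent to
$$\Theta(\Theta+1)(\Theta+2)\varphi=3(b\Theta+1)(b\Theta+2)(e^\varphi-1)\,.$$
By partial fractions, this holds if
\begin{equation}\label{vol}
\varphi(\eta)=\int_0^\infty J(s)\big(e^{\varphi(e^{-\mu s}\eta)}-1\big)\,ds\,,\qquad J(s)=\sum_{i=0}^2J_ie^{-is}\,,
\end{equation}
where $J_0=3$, $J_1=-3(b-1)(b-2)$ and $J_2=3(2b-1)(b-1)$. The choice $k=24$ gives $|J_1|<1$, so $J\geq2$. The Laplace transform
$$\hat J(\ell)=\frac{3(b\ell+1)(b\ell+2)}{\ell(\ell+1)(\ell+2)}$$
is therefore strictly decreasing for $\ell>0$, and $\hat J(\mu)=1$. Since $\hat J(2\mu)<1$, the contraction principle with the norm $\sup|\varphi+\eta|/|\eta|^2$ solves \eqref{vol} on a small disc.

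In the variable $t=\mu^{-1}\log\eta$, equation \eqref{vol} is the analytic system
$$\varphi=g_0+g_1+g_2\,,\qquad g_i'=-ig_i+J_i(e^\varphi-1)\quad(i=0,1,2)\,.$$
For real $t$, the function $\varphi$ is initially negative, and it stays negative by \eqref{vol}. So $|e^\varphi-1|\leq1$, the solution is global, and $|g_i|\leq|J_i|$ for $i=1,2$. Also $\varphi(t)\leq-2\int_{-\infty}^t(1-e^\varphi)$, which forces $\varphi\to-\infty$. Hence, for any $M$, the solution enters the open set
$$\{\operatorname{Re}g_0<-M,\ |g_1|<2|J_1|,\ |g_2|<2|J_2|\}\subset\mathbb C^3\,.$$
For large $M$ we have $|e^\varphi|\leq\frac13$ in this set. It is then forward invariant, and $\operatorname{Re}g_0'\leq-2$ there. So the solution extends to a strip around the real $t$ axis, with $|e^\varphi|\lesssim e^{-2\operatorname{Re}t}$. The system now gives $\varphi'(t)+3=O(e^{-\operatorname{Re}t})$, which proves the bounds on $\chi$. In the variable $\eta$, the union of the disc and the resulting sector contains a wedge.
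\end{proof}

We fix $\kappa$ so small that $\xi(1+\rho)^{-m}\in\Omega_{\kappa_0}$ whenever $\rho,\xi\in\Omega_{2\kappa}$ and $11\leq m\leq12$.

\subsection{The radial exponent}
We next solve \eqref{P} on the plane $\xi=0$. This determines $\beta$, and the strict inequality $\beta<1$ is what makes the viscosity negligible.

\begin{lemma}\label{radial}
For small $\delta>0$ there are $\beta=\beta(\delta)<1$ and a holomorphic function $w_0$ on $\Omega_{2\kappa}$ such that
$$(\beta E+1)(\beta Ew_0+2+\beta)=8\cK_\delta e^{w_0}\,.$$
As $\delta\to0$, we have $\beta\to1$ and $w_0+\frac{2+\beta}\beta\log(1+\rho)\to\log\frac34$ uniformly.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $(\delta,\beta)$ near $(0,1)$ we solve $(\beta E+1)\beta Ew=-8\int_0^\rho A_\delta e^w$ with $w(0)=\log\frac34$. This is the equation
$$w=\log\tfrac34-8\mathcal Ve^w\,,\qquad\mathcal Vf(\rho)=\int_0^\infty(1-e^{-s})\Big(\int_0^{e^{-\beta s}\rho}A_\delta f\Big)ds\,.$$
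At $(0,1)$ it has the solution $\log\frac34-3\log(1+\rho)$. We use the norm $\sup|f|/(e^{M|\rho|/\la\rho\ra}\log(2+|\rho|))$ and a ball around this solution so small that $|e^w|\lesssim\la\rho\ra^{-5/2}$ in it. By Fubini's theorem,
$$|\mathcal Vf(\rho)|\lesssim\int_0^{|\rho|}\log\frac{|\rho|}t\,\Big|f\Big(\frac{t\rho}{|\rho|}\Big)\Big|\,dt\,.$$
So the Lipschitz constant of $w\mapsto\mathcal Ve^w$ is at most
$$C\sup_{R>0}\int_0^R(1+|\log t|)\la t\ra^{-2}e^{-M(R/\la R\ra-t/\la t\ra)}\,dt\,,$$
which tends to $0$ as $M\to\infty$. We fix $M$ large. The contraction principle gives a solution $w$ that depends continuously on $(\delta,\beta)$ near $(0,1)$.

Put $m=8\cK_\delta e^w(0)$, $v=\beta Ew+m$ and $g=-w'$. Then $m\to3$ as $(\delta,\beta)\to(0,1)$, and
\begin{equation}\label{veq}
(\beta E+1)v=8\cK_\delta e^w=O(\la\rho\ra^{-3/2})\,.
\end{equation}
Thus $|v|\lesssim\la\rho\ra^{-1/\beta}$ uniformly in the parameters. It follows that $w+\frac m\beta\log(1+\rho)\to\log\frac34$ uniformly. On $[0,\infty)$ we have $v\approx\la\rho\ra^{-1/\beta}$ by \eqref{veq}. There we also have $g\approx\la\rho\ra^{-1}$, because $\beta\rho g=8(\beta E+1)^{-1}\int_0^\rho A_\delta e^w$. It remains to find $\beta<1$ with $m=2+\beta$.

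\emph{Step 2.} We work on $[0,\infty)$. Differentiate \eqref{veq} and use $e^w=I(e^wg)$. Separately, apply $\beta E+m-\beta$ to \eqref{veq} and use $E\cK_\delta=\cK_\delta(E+1)$. This gives $g=P_gg$ and $v=P_vv$, where
\begin{align*}
P_gf&=8(\beta E+\beta)^{-1}(\beta E+\beta+1)^{-1}A_\delta I(e^wf)\,,\\
P_vf&=8(\beta E+1)^{-1}(\beta E+m-\beta)^{-1}IA_\delta(e^wf)\,.
\end{align*}
These operators preserve positivity. For a continuous $f>0$, the function $(\beta E+c)^{-1}f$ is strictly decreasing in $c$, and $(\beta E+\beta)^{-1}f\geq c_f\la\rho\ra^{-1}$ with $c_f>0$. Moreover, for $\delta>0$,
$$IA_\delta f(\rho)=\int_0^\infty e^{-(1-\delta)s}If(e^{-\delta s}\rho)\,ds>A_\delta If(\rho)\,.$$

Suppose that $\beta=1$, $\delta>0$ and $m\leq2+\beta$. Then $(P_v-P_g)v\geq c\la\rho\ra^{-1}\geq c'v$ with $c'>0$. The number $t=\sup g/v$ is finite and positive, and $g=P_gg\leq tP_gv\leq t(1-c')v$. This is a contradiction. So $m>2+\beta$ when $\beta=1$ and $\delta>0$.

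Suppose that $\beta<1$, $\delta=0$ and $m\geq2+\beta$. Then $m-\beta>\beta+1$, so $(P_g-P_v)g\geq c'g$ with $c'>0$. Now $t=\sup v/g$ is finite and positive, and $v\leq tP_vg\leq t(1-c')g$. This is again a contradiction. So $m<2+\beta$ when $\beta<1$ and $\delta=0$.

Fix any $\beta_1<1$ close to $1$. For small $\delta>0$, the continuous function $m-2-\beta$ is negative at $\beta_1$ and positive at $1$. It has a zero in $(\beta_1,1)$, and we take $\beta(\delta)$ to be the largest one.
\end{proof}

\subsection{The axial exponent}
From now on $\beta=\beta(\delta)$.

\begin{lemma}\label{taylor}
There is $\lambda=\lambda(\delta)\to\mu$ with the following property. For every $M$ and all sufficiently small $\delta>0$, there are bounded holomorphic functions $w_1,\dots,w_{M-1}$ on $\Omega_{2\kappa}$ such that $\cR[\sum_{j=0}^{M-1}w_j\xi^j]=O(\xi^M)$. As $\delta\to0$, $w_j\to\varphi_j(1+\rho)^{-j\mu}$ uniformly for $1\le j<M$.
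\end{lemma}

\begin{proof}
The coefficient of $\xi^j$ in \eqref{P} gives $(1-P_j)w_j=P_jq_j$. Here $q_j$ is a fixed polynomial in $w_1,\dots,w_{j-1}$, with $q_1=0$, and
$$P_jf=4(jk+1)(jk+2)(\beta E+j\lambda)^{-1}(\beta E+j\lambda+1)^{-1}\cK_\delta(e^{w_0}f)\,.$$
By \eqref{Kb}, $\cK_\delta(e^{w_0}f)$ is $O(\la\rho\ra^{-1})$ with derivative $O(\la\rho\ra^{-2})$ when $|f|\leq1$. So $P_j$ is compact on the space of bounded holomorphic functions, is norm continuous in $\lambda\in[11,12]$, and converges in norm as $\delta\to0$, uniformly in $\lambda$.

Consider the limit operator, for which $\beta=1$ and $e^{w_0}=\frac34(1+\rho)^{-3}$. Let $\ell=j\lambda$ and $e_\ell=(1+\rho)^{-\ell}$. Since $(E+\ell)e_\ell=\ell e_{\ell+1}$, we have
$$P_je_\ell=r_je_\ell\,,\qquad r_j=\frac{3(jk+1)(jk+2)}{\ell(\ell+1)(\ell+2)}\,.$$
We claim that $r_j$ is the spectral radius and is algebraically simple. On $[0,\infty)$, $P_j$ maps $O(e_m)$ to $O(e_{\min(m+1,\ell)})$. Hence every generalized eigenfunction with nonzero eigenvalue is $O(e_\ell)$. By positivity, such a function satisfies $|P_j^if|\leq Cr_j^ie_\ell$ for all $i$. This excludes larger eigenvalues, and it excludes a Jordan block at $r_j$. If $f$ is a real eigenfunction for $r_j$, take the largest $t$ with $f-te_\ell\geq0$. Since $P_j$ maps every nonzero nonnegative function to one that is $\gtrsim e_\ell$, we must have $f=te_\ell$. This proves the claim.

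For small $\delta$, $P_1$ therefore has a simple real eigenvalue that is close to $r_1$ and continuous in $\lambda$. As $r_1-1$ changes sign at $\lambda=\mu$, this eigenvalue equals $1$ for some $\lambda(\delta)\to\mu$. We let $w_1$ be the corresponding spectral projection of $-e_\mu$. For $j\geq2$ and $\lambda=\mu$ we have $r_j=\hat J(j\mu)<1$. So $1-P_j$ is invertible for $2\leq j<M$ and small $\delta$, and $w_j$ is determined recursively. The limits solve the same recursion as the Taylor coefficients of the solution in Lemma \ref{inf}, so they agree with them.
\end{proof}

\subsection{The exact profile}
We first build an approximate solution. On $\Omega_{2\kappa}\times\Omega_{2\kappa}$ put
$$\eta=\xi(1+\rho)^{-\lambda/\beta}\,,\quad d=(1+\rho)^{\lambda/\beta}(1+\eta)\,,\quad w^\flat=\log\tfrac34-\frac{2+\beta}\lambda\log d+\chi(\eta)\,.$$
Then $|d|\approx\la\rho\ra^{\lambda/\beta}+|\xi|$, and at $\delta=0$ the function $w^\flat$ is the solution of Lemma \ref{inf}. Since $\lambda,\lambda/\beta,\mu\leq12$ and $\beta\leq1$,
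\begin{equation}\label{ew}
|e^{w^\flat}|\lesssim\la\rho\ra^{-2}\la\xi\ra^{-1/12}\,,\qquad Dw^\flat+2+\beta=\frac1{1+\rho}\Big(\frac{2+\beta}{1+\eta}+\lambda\eta\chi'(\eta)\Big)=O(|d|^{-1/12})\,.
\end{equation}
By \eqref{dist}, \eqref{Kb} and Cauchy's estimates, $|\cR[w^\flat]|\lesssim|d|^{-1/12}$ on $\Omega_\kappa\times\Omega_\kappa$. By Lemma \ref{inf}, $\cR[w^\flat]\to0$ uniformly on bounded sets as $\delta\to0$. With $c=\frac1{24}$, it follows that $\sup\la\xi\ra^c|\cR[w^\flat]|\to0$.

For an integer $M$ to be chosen, let
$$w^a=w^\flat+(1+\xi)^{-M}\sum_{j=0}^{M-1}c_j(\rho)\xi^j\,,$$
where the $c_j$ are chosen so that the first $M$ Taylor coefficients of $w^a$ in $\xi$ are $w_0,\dots,w_{M-1}$. By Lemmas \ref{radial} and \ref{taylor}, $c_j\to0$ uniformly on $\Omega_{2\kappa}$. So $\sup\la\xi\ra^c|\cR[w^a]|\to0$, and $\cR[w^a]$ vanishes to order $M$ at $\xi=0$. For $\delta$ small depending on $M$ we have $|w^a-w^\flat|\leq1$. Then $e^{w^a}$ satisfies the bound in \eqref{ew}, with a constant independent of $M$.

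For holomorphic functions on $\Omega_\kappa\times\Omega_\kappa$ we use the norm
$$\|f\|=\sup\frac{|f(\rho,\xi)|}{W(|\xi|)}\,,\qquad W(t)=\Big(\frac{t^c}{1+t^c}\Big)^{M/c}\leq1\,.$$
By the Schwarz lemma, $\|\la\xi\ra^c\cR[w^a]\|\to0$ as $\delta\to0$ for fixed $M$. Since $tW'=MW/(1+t^c)$,
\begin{equation}\label{gain}
\int_0^\infty\la e^{-\lambda s}\xi\ra^{-c}\,W(e^{-\lambda s}|\xi|)\,ds\lesssim\frac{W(|\xi|)}M\,.
\end{equation}
On functions vanishing at $\xi=0$, the inverse of $D(D+1)$ is
$$\mathcal Df=\int_0^\infty(1-e^{-s})f(e^{-\beta s}\rho,e^{-\lambda s}\xi)\,ds\,.$$
Thus $w=w^a+f$ solves \eqref{P} if
\begin{equation}\label{fix}
f=\cT(e^f-1)-\mathcal D\cR[w^a]\,,\qquad\cT g=4\mathcal D(Z+1)(Z+2)\cK_\delta(e^{w^a}g)\,.
\end{equation}

The operator $\cT$ appears to lose derivatives in $\xi$. To see that it does not, we substitute $\sigma Z=D-\beta E$:
$$\sigma^2(Z+1)(Z+2)=D(D+1)+(3\sigma-1)D+2\sigma^2-\beta(2D+3\sigma)E+\beta^2E^2\,.$$
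With $\tilde g=\cK_\delta(e^{w^a}g)$, we obtain $\cT=\cT_0+\cT_1$, where
$$\cT_0g=\frac4{\sigma^2}\tilde g\,,\qquad\cT_1g=\sum_{i=0}^2\int_0^\infty a_i(s)(E^i\tilde g)(e^{-\beta s}\rho,e^{-\lambda s}\xi)\,ds\,.$$
Here $a_0$ and $a_1$ are bounded, and $a_2=4\beta^2\sigma^{-2}(1-e^{-s})$. By \eqref{Kb} and \eqref{ew},
$$|\tilde g|+|E\tilde g|\lesssim\la\rho\ra^{-1}\la\xi\ra^{-c}W(|\xi|)\|g\|\,.$$
By Cauchy's estimate and the first bound in \eqref{dist},
$$\min(s,1)\,|E^2\tilde g(e^{-\beta s}\rho,\xi)|\lesssim\la\xi\ra^{-c}W(|\xi|)\|g\|\,.$$
Hence $\|\cT_0\|\lesssim1$, and $\|\cT_1\|\lesssim M^{-1}$ by \eqref{gain}.

The operator $\cT_0$ acts at fixed $\xi$. By \eqref{Kb}, it differs by $O(\delta)$ in norm from $g\mapsto4\sigma^{-2}I(e^{w^a}g)$. The latter is a Volterra operator along horizontal rays, and its $j$-th power has norm at most $C^j/j!$. So $1-\cT_0$ has an inverse that is bounded independently of $M$ and of small $\delta$.

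We now fix $M$ so large that $1-\cT$ also has a uniformly bounded inverse. Equation \eqref{fix} becomes
$$f=(1-\cT)^{-1}\big[\cT(e^f-1-f)-\mathcal D\cR[w^a]\big]\,.$$
The norm is submultiplicative, and $\|\mathcal D\cR[w^a]\|\to0$ by \eqref{gain}. For small $\delta$, the contraction principle gives a solution with $\|f\|\leq1$.

\begin{proof}[Proof of Proposition \ref{profile}]
Take $\delta=2/N$, $\gamma=\beta/2$ and $\sigma=\lambda/24$. Then $\gamma<\frac12$, $\gamma\to\frac12$ and $\sigma\to\frac\mu{24}\in(\frac{11}{24},\frac12)$. So $\frac25<\sigma<\gamma$ for large $N$. Define $\bar U,\bar V$ by \eqref{ansatz}. They are smooth, they solve \eqref{steady}, and $\bar V(0)=\frac{1+\gamma}2$.

The function $w+\frac{2+\beta}\lambda\log d$ is holomorphic and bounded on $\Omega_\kappa\times\Omega_\kappa$, uniformly in $N$. For $\rho,\xi\geq0$ and $i+j\geq1$, we therefore have
$$e^{w/2}\approx\big(1+\rho^{1/\beta}+|\zeta|^{1/\sigma}\big)^{-(1+\gamma)}\,,\qquad|\partial_\rho^i\partial_\xi^jw|\leq C(i,j)\la\rho\ra^{-i}\la\xi\ra^{-j}\,.$$
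This shows that $\bar V$ is bounded and gives the first estimate in \eqref{decay}. Finally,
$$|y||\nabla_y\bar U|=|\bar U||Ew|\lesssim1\,,\qquad|y||\partial_\zeta\bar U|=\sqrt{2N\rho}\,e^{w/2}\big|1+\tfrac12Zw\big|\lesssim\sqrt N\,,$$
which is the second estimate.
\end{proof}

\section{Blowup of the inviscid model in every dimension}\label{s5}

In this section we prove Theorem \ref{t2}. For $\nu=0$, \eqref{uh} gives
\begin{equation}\label{inv}
u=u_0\exp\Big(2\int_0^t\psi_z\,ds\Big)\,,\qquad\partial_t\psi_z=R^2(u^2)\,.
\end{equation}
In particular $u$ stays supported in $\mathcal C$. The operator $R^2=\partial_z^2(-\Delta)^{-1}$ is given by
$$R^2f=-\frac f{N+1}+\mathrm{p.v.}\,\Gamma*f\,,\qquad\Gamma(X)=c_N\frac{Nz^2-r^2}{|X|^{N+3}}\,,\quad c_N>0\,.$$
It is a negative operator on $L^2$. However, its kernel is positive on $\mathcal C$, and this can be exploited with a weight that is not in $L^2$.

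\subsection{A singular weight}
Let $g\geq0$ be a smooth function on the unit sphere with integral $1$ and support in $\mathcal C'$. Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $[0,\frac12]$ and supported in $[0,1]$. For $0<\alpha\leq1$ put
$$\Phi_\alpha(X)=\alpha|X|^{\alpha-N-1}g(X/|X|)\chi(|X|)\,.$$
Its total mass is at most $1$, and its mass in the ball of radius $s\leq\frac12$ is $s^\alpha$. So $\Phi_\alpha$ converges to the Dirac mass at the origin as $\alpha\to0$.

\begin{lemma}\label{weight}
For small $\alpha$ we have $R^2\Phi_\alpha\geq\Phi_\alpha$ on $\mathcal C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $\kappa<\sqrt N$, there are $c>0$ and $b\in(0,\frac14)$ such that $\Gamma(X-X')\geq c|X|^{-N-1}$ for $X\in\mathcal C\setminus\{0\}$ and $|X'|\leq b|X|$. Fix such an $X$, put $\Lambda=\min(|X|,1)^\alpha|X|^{-N-1}$, and split
$$\Phi_\alpha=\Phi^{\rm in}+\Phi^{\rm out}\,,\qquad\Phi^{\rm in}(X')=\Phi_\alpha(X')\,\chi\Big(\frac{|X'|}{b|X|}\Big)\,.$$
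The mass of $\Phi^{\rm in}$ is at least $(\frac b2\min(|X|,1))^\alpha$. Hence $R^2\Phi^{\rm in}(X)\geq\frac{cb}2\Lambda$.

The function $\Phi^{\rm out}$ vanishes identically unless $|X|\leq2/b$. It is supported in $\{|X'|\geq b|X|/2\}$, and $|\nabla^j\Phi^{\rm out}(X')|\lesssim\alpha|X'|^{\alpha-N-1-j}$ for $j=0,1$. As $\Gamma$ has mean zero on spheres, $|R^2\Phi^{\rm out}(X)|\lesssim\alpha\Lambda$. We also have $\Phi_\alpha(X)\lesssim\alpha\Lambda$. These constants do not depend on $X$ or $\alpha$, and the lemma follows.
\end{proof}

\subsection{Finite time blowup}
Suppose that the solution is global. Since $u(0,t)=0$, \eqref{inv} gives $\partial_t\psi_z(0,t)=\int\Gamma u^2>0$. By assumption (3), $\psi_z(0,1)>0$. Choose $\alpha$ so small that Lemma \ref{weight} holds and $\int\Phi_\alpha\psi_z(\cdot,1)>0$. Let $\Phi$ be the multiple of $\Phi_\alpha$ with mass $1$, and put
$$Y(t)=\int\Phi\log u^2\,.$$
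This is finite by assumption (2) and \eqref{inv}, and $Y'=4\int\Phi\psi_z$. In particular $Y'(1)>0$.

We have $\Phi\in L^q$ for some $q>1$, and $u^2\in L^1\cap L^\infty$. So we may move $R^2$ onto $\Phi$. By Lemma \ref{weight} and Jensen's inequality,
$$Y''=4\int u^2R^2\Phi\geq4\int\Phi u^2\geq4e^Y\,.$$
For $t\geq1$ it follows that $Y'>0$ and $(Y')^2\geq Y'(1)^2+8(e^Y-e^{Y(1)})$. Hence $Y$ becomes infinite in finite time, which is a contradiction. So the lifespan $T$ is finite.

If $\int_0^T\|\psi_z\|_\infty\,dt$ were finite, then $u$ would be bounded by \eqref{inv}, and the solution would continue past $T$. This proves Theorem \ref{t2}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{riesz}]
For $\ep>0$, the kernel of $G_\ep$ is $\mathsf G_\ep=c\,\ep^{-1}(|y|^2+\ep^{-2}\zeta^2)^{-N/2}$. Its integral in $\zeta$ is $c'|y|^{1-N}$, which is the kernel of $G_0$. Moreover $\int|\zeta|^{1/4}\mathsf G_\ep\,d\zeta=C\ep^{1/4}|y|^{5/4-N}$.

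(1) By duality it suffices to treat $fG_\ep g$. Hardy's inequality in $\R^N$ and Plancherel's theorem give
$$\big\||y|^{-1}G_\ep g\big\|_2\leq\frac2{N-2}\|\nabla_yG_\ep g\|_2\leq\frac2{N-2}\|g\|_2\,.$$
The inequalities of Minkowski and Hardy-Littlewood-Sobolev show that $G_\ep$ maps $L^2$ into $L_y^{2N/(N-2)}L^2_\zeta$, uniformly in $\ep$. Since $\|f\|_{L^N_yL^\infty_\zeta}\lesssim\|f\|_{W^{1,N}}$, the second bound follows from H\"older's inequality.

(2) For $q\leq m\leq\infty$ and a function $\phi$ on $\R$, we have
$$\|\phi\|_{L^m}+\sup_{s\neq0}|s|^{-1/4}\|\phi(\cdot-s)-\phi\|_{L^m}\lesssim\|\phi\|_{W^{2,q}}\,.$$
For both choices of $G$, Minkowski's inequality therefore gives
$$\|Gg(y,\cdot)\|_{L^m}\lesssim\int|y-y'|^{\ell-N}\|g(y',\cdot)\|_{W^{2,q}}\,dy'\,.$$
The first bound follows from the Hardy-Littlewood-Sobolev inequality. For the second, take $m=\infty$, and use $q=\infty$ where $|y-y'|\leq1$ and $q=p$ elsewhere. The far integral converges by H\"older's inequality, because $\ell p<N$.

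(3) By (2) and \eqref{GN}, for $j\leq K/2$,
\begin{equation}\label{app}
\|\nabla^jG\partial_\zeta g\|_{L^m}\lesssim\|g\|_K\qquad\text{if }0\leq\frac1m\leq\alpha_j-\frac\ell N\,.
\end{equation}
This includes the $L^\infty$ bound. We now estimate $l$ derivatives of the two products in $L^{1/\alpha_l}$, for $l=0,N,K$. Note that $\frac\ell N<\frac1p$.

Let $l\in\{0,N\}$. If $i+j=l$, then $\alpha_i+\alpha_j-\frac\ell N\geq\alpha_l$. So $\nabla^if\,\nabla^jG\partial_\zeta g$ is bounded by \eqref{GN}, \eqref{app} and H\"older's inequality. Similarly, the derivatives of $fg$ of orders $l+1$ to $l+3$ are bounded in $L^q$ with $\frac1q=\alpha_l+\frac\ell N$. Then (2) bounds $\nabla^lG\partial_\zeta(fg)$.

Let $l=K$. In a derivative of $fg$ of order $K+1$ to $K+3$, the factor of higher order lies in $L^2$ and the other lies in $L^{N/\ell}$. So (2) bounds $\nabla^KG\partial_\zeta(fg)$ in $L^2$. Finally consider $\nabla^if\,\nabla^jG\partial_\zeta g$ with $i+j=K$. If $j\leq K/2$, we use $L^2$ for the first factor and \eqref{app} with $m=\infty$ for the second. If $j>K/2$, we use $L^{N/\ell}$ for the first factor and (2) with $q=2$ for the second.
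\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} J. Bricmont and A. Kupiainen. Universality in blow-up for nonlinear heat equations. \emph{Nonlinearity} 7 (1994).

\bibitem{BCG} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano. Smooth imploding solutions for 3D compressible fluids. arXiv:2208.09445.

\bibitem{CH} J. Chen and T. Y. Hou. Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data. arXiv:2210.07191.

\bibitem{CIV} P. Constantin, M. Ignatova and V. Vicol. Regularity for axisymmetric Navier-Stokes with an Euler length. arXiv:2609.20762.

\bibitem{CLM} P. Constantin, P. D. Lax and A. Majda. A simple one-dimensional model for the three-dimensional vorticity equation. \emph{Comm. Pure Appl. Math.} 38 (1985).

\bibitem{DG} S. De Gregorio. On a one-dimensional model for the three-dimensional vorticity equation. \emph{J. Stat. Phys.} 59 (1990).

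\bibitem{E} T. M. Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Ann. of Math.} 194 (2021).

\bibitem{Ax} \emph{Finite-time blow-up for axisymmetric Euler equations with swirl}. Preprint, arXiv:2612.10322.

\bibitem{H} T. Y. Hou. Nearly self-similar blowup of generalized axisymmetric Navier-Stokes equations. arXiv:2405.10916.

\bibitem{HL} T. Y. Hou and Z. Lei. On the stabilizing effect of convection in three-dimensional incompressible flows. \emph{Comm. Pure Appl. Math.} 62 (2009), 501--564.

\bibitem{HL2} T. Y. Hou and Z. Lei. On the partial regularity of a 3D model of the Navier-Stokes equations. \emph{Comm. Math. Phys.} 287 (2009), 589--612.

\bibitem{HL3} T. Y. Hou and Z. Lei. Finite time blow-up of a 3D model for incompressible Euler equations. arXiv:1203.5151.

\bibitem{HLLWZ} T. Y. Hou, Z. Lei, G. Luo, S. Wang and C. Zou. On finite time singularity and global regularity of an axisymmetric model for the 3D Euler equations. arXiv:1203.2980.

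\bibitem{HLi} T. Y. Hou and C. Li. Dynamic stability of the three-dimensional axisymmetric Navier-Stokes equations with swirl. \emph{Comm. Pure Appl. Math.} 61 (2008), 661--697.

\bibitem{HLSWY} T. Y. Hou, C. Li, Z. Shi, S. Wang and X. Yu. On singularity formation of a nonlinear nonlocal system. arXiv:0911.3946.

\bibitem{HLW} T. Y. Hou, P. Liu and F. Wang. Global regularity for a family of 3D models of the axisymmetric Navier-Stokes equations. arXiv:1708.07536.

\bibitem{HQW} T. Y. Hou, X. Qin and X. Wang. Exact blowup analysis for the weak-advection Hou-Li model. arXiv:2606.26658.

\bibitem{HSW} T. Y. Hou, Z. Shi and S. Wang. On singularity formation of a 3D model for incompressible Navier-Stokes equations. \emph{Adv. Math.} 230 (2012), 607--641.

\bibitem{HW} T. Y. Hou and Y. Wang. Blowup analysis for a quasi-exact 1D model of 3D Euler and Navier-Stokes. arXiv:2306.04146.

\bibitem{JZ} Z. Jin and Y. Zhou. Finite time blow up for a model of incompressible Navier-Stokes equations. arXiv:1811.09394.

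\bibitem{LR} Z. Lei and X. Ren. A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing. arXiv:2611.41379.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel. On the implosion of a compressible fluid II: singularity formation. \emph{Ann. of Math.} 196 (2022).

\bibitem{MRS} F. Merle, P. Rapha\"el and J. Szeftel. On strongly anisotropic type I blow up. arXiv:1709.04939.

\bibitem{OSW} H. Okamoto, T. Sakajo and M. Wunsch. On a generalization of the Constantin-Lax-Majda equation. \emph{Nonlinearity} 21 (2008).

\bibitem{O} OpenAI. Finite time blowup for Navier-Stokes. Manuscript, September 2026.

\bibitem{P} S. Palasek. Finite-time blow-up in an elementary model of the 3D Navier-Stokes equations. arXiv:2605.13827.

\bibitem{S} R. Shahmurov. Vorticity-response blowup in axisymmetric models. arXiv:2604.09949.

\bibitem{T} T. Tao. Finite time blowup for an averaged three-dimensional Navier-Stokes equation. \emph{J. Amer. Math. Soc.} 29 (2016).

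\end{thebibliography}
\end{document}
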